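\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\w}{\omega}
\newcommand{\NN}{\w^\w}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\Fin}{[\w]^{<\w}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\su}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
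\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Point-cofinite covers and large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Tsaban showed that an unbounded tower yields an $\sgg$ set of reals of
cardinality $\fb$, and that there is no such set in Laver's model, where
$\fb=\fc=\aleph_2$. We strengthen both results.
\begin{enumerate}
\item If $\kappa$ is regular and $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, then in
a ccc extension $\fb=\fc=\kappa$, and the $\sgg$ sets of reals are exactly those of
cardinality less than $\fb$.
\item In ZFC, there is an $\sgg$ set with an unbounded Borel image in $\NN$ if, and
only if, there is an unbounded pseudotower. Consistently, there are unbounded
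pseudotowers but no unbounded towers.
\item Consistently, the additivity of $\sgg$ is $\aleph_1$ while $\fb$ is
arbitrarily large.
\end{enumerate}
Items (2) and (3) settle two questions left open in their paper. We also determine the
values of $\fb$, $\fd$ and $\fc$ for which Arhangel'ski\u{\i}'s properties $\alpha_1$
and $\alpha_2$ can coincide in spaces of continuous real-valued functions.
\end{abstract}

\maketitle

\section{Background}

An infinite cover of a space $X$ is \emph{point-cofinite} if every point of $X$ lies in
all but finitely many of its members. The space $X$ satisfies Scheepers's property
$\sgg$ \cite{coc1} if, given point-cofinite open covers $\cU_0,\cU_1,\dots$ of $X$, one
can choose $U_n\in\cU_n$ so that $\{U_n:n\in\w\}$ is again a point-cofinite cover. The
smallest sets of reals failing $\sgg$ have cardinality $\fb$
\cite{coc2}.\footnote{Our notation for cardinal characteristics is that of
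\cite{Blass}.} An $\sgg$ set of reals is therefore called \emph{nontrivial} if its
cardinality is at least $\fb$.

Extending work of Scheepers \cite{alpha}, Miller and Tsaban \cite{MT} obtained a
nontrivial $\sgg$ set from any unbounded tower. Such towers exist if $\ft=\fb$ or
$\fb<\fd$. Their main theorem \cite[Theorem 3.6]{MT}, which builds on a theorem of Dow
\cite{Dow}, is that Laver's model has no nontrivial $\sgg$ sets. The constructions have
since been developed further, notably by Szewczak and W\l{}udecka \cite{SW}; see
\cite{Omission} for a recent account. For the nonexistence result we know of no model
in the literature other than Laver's. That model comes from a countable support
iteration, a method which cannot make $\fc$ larger than $\aleph_2$.

We obtain the nonexistence result with $\fb$ arbitrarily large
(Theorem \ref{main}). The proof goes through a ZFC converse to the tower construction
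(Theorem \ref{char}). We then answer two questions from \cite{MT}: a hypothesis
suggested there by Zdomskyy is strictly weaker than the existence of an unbounded
tower, and the additivity of $\sgg$ can be smaller than $\fb$ (Theorem \ref{second}).

Function spaces are used throughout. Let $C(X)$ be the space of continuous real-valued
functions on $X$, with the topology of pointwise convergence. A countably infinite set
\emph{converges} to a point if its bijective enumerations do. A space is $\alpha_1$
(respectively, $\alpha_2$) if whenever countably infinite sets $A_0,A_1,\dots$ converge
to the same point, there are cofinite (respectively, infinite) $B_n\su A_n$ whose union
converges to that point. Boundedness in $\NN$ always refers to eventual dominance
$\le^*$. We rely on the following known results.

\begin{thm}\label{known}
Let $X$ be a set of reals.
\begin{enumerate}
\item If $X$ satisfies $\sgg$, then $C(X)$ is $\alpha_2$
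\textup{(Scheepers \cite{alpha})}.
\item $C(X)$ is $\alpha_1$ if, and only if, all Borel images of $X$ in $\NN$ are bounded
\textup{(Tsaban--Zdomskyy \cite{TZ})}.
\item All Borel images of $X$ in $\NN$ are bounded if, and only if, $X$ satisfies
$\sgg$ for Borel covers \textup{(Scheepers--Tsaban \cite{CBC})}.
\end{enumerate}
\end{thm}

\section{A construction and its converse}

We identify $P(\w)$ with the Cantor space $2^\w$, and $m\in\w$ with
$\{0,\dots,m-1\}$. A family $Y\su\roth$ is \emph{unbounded} if the increasing
enumerations of its members form an unbounded subset of $\NN$. A \emph{partition} is a
partition of $\w$ into consecutive finite intervals, and a set \emph{omits} an interval
if it is disjoint from it.

\begin{lem}[{folklore, see \cite[Lemma 2.13]{MHP}}]\label{omit}
A family $Y\su\roth$ is unbounded if, and only if, for each partition some member of
$Y$ omits infinitely many of its intervals.\qed
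\end{lem}

A \emph{pseudointersection} of $Y$ is an infinite set $x$ such that $x\as y$ for all
$y\in Y$. A \emph{tower} is a $\as$-decreasing transfinite sequence in $\roth$.

\begin{defn}
A \emph{pseudotower} is a sequence $\langle y_\alpha:\alpha<\fb\rangle$ in $\roth$ such
that $\{y_\beta:\beta<\alpha\}$ has a pseudointersection for each $\alpha<\fb$.
\end{defn}

Zdomskyy observed that an unbounded sequence of this kind can replace the tower in the
construction of Miller and Tsaban \cite[Remark 2.6]{MT}. His hypothesis turns out to be
the exact one.

\begin{thm}\label{char}
The following assertions are equivalent.
\begin{enumerate}
\item There is an unbounded pseudotower.
\item Some $\sgg$ set of reals has an unbounded Borel image in $\NN$.
\item For some topological space $X$, $C(X)$ is $\alpha_2$ and not $\alpha_1$.
\end{enumerate}
The set in \textup{(2)} may be taken to have cardinality $\fb$.
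\end{thm}

The implication $(2)\Rightarrow(3)$ holds by Theorem \ref{known}. The rest is contained
in Propositions \ref{constr} and \ref{converse}. We include a proof of the first, which
follows that of \cite[Proposition 2.5]{MT}.

\begin{prop}[Zdomskyy]\label{constr}
Let $\langle y_\alpha:\alpha<\fb\rangle$ be an unbounded pseudotower, and let
$x_\alpha$ be a pseudointersection of $\{y_\beta:\beta<\alpha\}$ for each $\alpha$.
Then $\{x_\alpha:\alpha<\fb\}$ is unbounded, and
$X=\{x_\alpha:\alpha<\fb\}\cup\Fin$ satisfies $\sgg$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{omit}, since $x_{\beta+1}\as y_\beta$.

Let $\cU_0,\cU_1,\dots$ be point-cofinite open covers of $X$. As in
\cite[Lemma 1.2]{GM}, there are for each $k$ distinct sets $U^k_n\in\cU_k$ and numbers
$0=m^k_0<m^k_1<\cdots$ such that each $x\in X$ omitting $[m^k_n,m^k_{n+1})$ belongs to
$U^k_n$. Indeed, given $m^k_n$, take a new $U^k_n$ containing the finite set
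$P(m^k_n)$, and use its openness to find $m^k_{n+1}$.

Take a partition whose $j$-th interval contains, for each $k\le j$, an interval
$[m^k_n,m^k_{n+1})$. By Lemma \ref{omit}, there is $\beta$ such that for each $k$ the
set $y_\beta$ omits $[m^k_n,m^k_{n+1})$ for infinitely many $n$. The set
$X_0=\{x_\alpha:\alpha\le\beta\}\cup\Fin$ has cardinality less than $\fb$. Hence there
is $g\in\NN$ such that each $x\in X_0$ lies in $\bigcap_{n\ge g(k)}U^k_n$ for all but
finitely many $k$.

Choose $n_k\ge\max\{k,g(k)\}$ so that $y_\beta$ omits $[m^k_{n_k},m^k_{n_k+1})$ and the
sets $U^k_{n_k}$ are distinct. Each point of $X_0$ is in almost all of these sets. Any
other point of $X$ is almost contained in $y_\beta$. As $m^k_{n_k}\ge k$, it omits
almost all of the chosen intervals, and so it too is in almost all of the sets
$U^k_{n_k}$.
\end{proof}

By an \emph{array} on $X$ we mean a family of functions $f^n_m\in C(X)$, $n,m\in\w$,
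such that $0\le f^n_m\le f^{n+1}_m$, and $\lim_m f^n_m=0$ pointwise for each $n$.

\begin{lem}\label{array}
Assume that $C(X)$ is $\alpha_2$. For each array on $X$ and each partition
$J_0,J_1,\dots$, there are $k_0<k_1<\cdots$ such that
$\lim_n\max_{m\in J_{k_n}}f^n_m=0$.
\end{lem}

\begin{proof}
We may assume that $X\neq\emptyset$. Let $g^n_k=2^{-k}+\max_{m\in J_k}f^n_m$. These
functions are positive and tend to $0$ as $k\to\infty$, so each set
$A_n=\{g^n_k:k\in\w\}$ is infinite and converges to $0$. Take infinite $B_n\su A_n$
whose union converges to $0$, and choose $k_0<k_1<\cdots$ so that $g^n_{k_n}\in B_n$
and these functions are distinct.
\end{proof}

The next proof is modeled on Dow's argument with $\w$-splitting families (\cite{Dow};
see also \cite[Theorem 3.4]{MT}). The additional ingredient is that in $C(X)$ we can
take maxima over intervals, and this produces an unbounded family.

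\begin{prop}\label{converse}
If $C(X)$ is $\alpha_2$ and not $\alpha_1$, then there is an unbounded pseudotower.
\end{prop}

\begin{proof}
Let the sets $A_n=\{a^n_m:m\in\w\}$, enumerated bijectively, witness the failure of
$\alpha_1$. After a translation, their limit is $0$. Then
$f^n_m=\max_{i\le n}|a^i_m|$ defines an array. Let $\cI$ be the family of all
$I\in\roth$ for which there is a finite-to-one $h_I\colon I\to\w$ with
$$\lim_{m\in I}f^{h_I(m)}_m=0.$$
Note that $\w\notin\cI$. Otherwise, the cofinite subsets
$\{a^n_m:h_\w(m)\ge n\}$ of the sets $A_n$ would have a union converging to $0$.

Let $Y=\{\w\sm I:I\in\cI\}$. We claim that every subset of $Y$ of cardinality less than
$\fb$ has a pseudointersection. Let $\cA\su\cI$ with $|\cA|<\fb$. For $I\in\cA$, choose
$g_I\in\NN$ such that $h_I(m)\ge n$ whenever $m\in I$ and $m\ge g_I(n)$. Take a
strictly increasing $g$ with $g(0)=0$ which eventually dominates all $g_I$, and set
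$h(m)=n$ for $g(n)\le m<g(n+1)$. For each $I\in\cA$ we have $h(m)\le h_I(m)$ for almost
all $m\in I$, and therefore $\lim_{m\in I}f^{h(m)}_m=0$. Since $\w\notin\cI$, there are
$x\in X$ and $\epsilon>0$ for which
$$z=\{m:f^{h(m)}_m(x)\ge\epsilon\}$$
is infinite. This set has finite intersection with each $I\in\cA$, proving the claim.
In particular, $Y\su\roth$.

Given a partition $J_0,J_1,\dots$, take $k_0<k_1<\cdots$ as in Lemma \ref{array}. Then
$\bigcup_nJ_{k_n}\in\cI$, as witnessed by the function with value $n$ on $J_{k_n}$. By
Lemma \ref{omit}, $Y$ is unbounded.

If $\fb=\fd$, fix a dominating family $\{d_\alpha:\alpha<\fb\}$ and pick
$y_\alpha\in Y$ whose enumeration is not eventually dominated by $d_\alpha$. This is an
unbounded pseudotower. If $\fb<\fd$, there is even an unbounded tower of length $\fb$
\cite[Lemma 2.2]{MT}.
\end{proof}

\section{A consistency result}

Our main result is the following.

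\begin{thm}\label{main}
Let $\kappa$ be a regular cardinal such that $\mu^{\aleph_0}<\kappa$ for all
$\mu<\kappa$. After the finite support iteration of Hechler forcing of length $\kappa$,
we have $\fb=\fc=\kappa$, and each set of reals $X$ for which $C(X)$ is $\alpha_2$ has
cardinality less than $\fb$. In particular, there are no nontrivial $\sgg$ sets.
\end{thm}

Over a model of GCH, this applies to every uncountable regular cardinal which is not
the successor of a cardinal of countable cofinality.

We use the tree version of Hechler forcing, in a generality that will be needed in the
next section. Let $\cF$ be a proper filter on $\w$ containing the cofinite sets. A set
is \emph{positive} if it meets every member of $\cF$. The conditions of $\bbL(\cF)$ are
the trees $T\su\w^{<\w}$ with a stem $s$ such that $\{n:u\cat n\in T\}\in\cF$ for all
$u\in T$ extending $s$. They are ordered by inclusion. For such $u$, the nodes of $T$
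comparable with $u$ form a condition $T_u$ with stem $u$. Finitely many conditions with
the same stem have a common extension, so $\bbL(\cF)$ is $\sigma$-centered. The generic
real $\ell\in\NN$ dominates the ground model, and its range is a pseudointersection of
$\cF$. \emph{Hechler forcing} is $\bbL(\cF)$ for the cofinite filter.

An \emph{$\bbL$-iteration} of length $\lambda$ over $M$ is a finite support iteration
$\langle\bbP_\alpha:\alpha\le\lambda\rangle$ with iterands of the form
$\bbL(\cF_\alpha)$. We write $M_\alpha=M[G_\alpha]$ for the intermediate models, and
$\ell_\alpha$ for the real added over $M_\alpha$. Unless stated otherwise, we argue in
$M_\lambda$. The following standard facts are used freely.
\begin{itemize}
\item The iteration is ccc. Every countable set of reals from $M_\alpha$ is contained
in a set which belongs to $M_\alpha$ and is countable there.
\item If $\cf(\delta)>\w$, then each real of $M_\delta$ appears at an earlier stage,
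and $\fb=\fd=\cf(\delta)$ holds in $M_\delta$.
\item For infinite $\alpha$, the continuum of $M_\alpha$ is $(|\alpha|^{\aleph_0})^M$.
\end{itemize}

The next three lemmata are forms of the preservation arguments of Baumgartner and
Dordal \cite{BD}, as developed for $\bbL(\cF)$ by Brendle and Hru\v{s}\'ak \cite{BH}.
We prove the versions we need. A node $s$ \emph{favors} a statement $\psi$ if no
condition with stem $s$ forces $\neg\psi$. Equivalently, every condition with stem $s$
has an extension forcing $\psi$.

\begin{lem}\label{favor}
The following hold for $\bbL(\cF)$.
\begin{enumerate}
\item If a condition with stem $s$ forces $\psi$, then $s$ favors $\psi$.
\item If $\{n:s\cat n\text{ favors }\psi\}$ is positive, then $s$ favors $\psi$.
\item Let $D\su\w^{<\w}$ and $s\notin D$. Assume that every condition with stem $s$
contains an extension of $s$ lying in $D$. Then every condition $T$ with stem $s$
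contains an extension $u\notin D$ of $s$ such that $\{n:u\cat n\in D\}$ is positive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Conditions with the same stem are compatible.

(2) If $T$ has stem $s$, then some $s\cat n\in T$ favors $\psi$. Thus $T_{s\cat n}$,
and hence $T$, does not force $\neg\psi$.

(3) Remove from $T$ all members of $D$ extending $s$, together with their extensions.
If there is no $u$ as required, what remains is a condition with stem $s$. This
contradicts the assumption.
\end{proof}

For a partial function $\varphi$, we write $\varphi[Y]$ for
$\varphi[Y\cap\dom\varphi]$.

\begin{lem}\label{step}
Let $z\in\roth$ belong to an $\bbL(\cF)$-extension of a model $N$. There is in $N$ a
countable family $\Phi$ of partial functions from $\w$ to $\w$ such that:
\begin{enumerate}
\item Each $\varphi\in\Phi$ has a positive domain and no positive fiber.
\item If $z\as t\in N$, then $\varphi[Y]\su t$ for some $\varphi\in\Phi$ and $Y\in\cF$.
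\end{enumerate}
\end{lem}

\begin{proof}
Work in $N$, with a name $\dot z$ for $z$ which is forced to be an infinite subset of
$\w$. Let $D_j$ be the set of nodes $u$ which, for some $k$, favor ``the $j$-th element
of $\dot z$ is $k$''. For $u\in D_j$, let $k_j(u)$ be the least such $k$. Then
$k_j(u)\ge j$. Put the following functions in $\Phi$.
\begin{itemize}
\item For each $s$ lying in infinitely many $D_j$, the increasing enumeration of the
infinite set $\{k_j(s):j\in\w,\ s\in D_j\}$.
\item For each $j$ and each $u\notin D_j$ such that $\{n:u\cat n\in D_j\}$ is positive,
the function $n\mapsto k_j(u\cat n)$ on this set.
\end{itemize}
Functions of the first kind are injective. Those of the second kind have no positive
fiber, by Lemma \ref{favor}(2). This gives (1).

Suppose that $T$, with stem $s$, forces $\dot z\sm m\su t$. Then $k_j(u)\in t$ whenever
$j\ge m$ and $s\su u\in T\cap D_j$. If $s$ lies in infinitely many $D_j$, the function
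associated with $s$ and a suitable cofinite $Y$ are as required. Otherwise, fix
$j\ge m$ with $s\notin D_j$. Every condition with stem $s$ has an extension deciding
the $j$-th element of $\dot z$, and the stem of that extension is in $D_j$. Take
$u\in T$ as in Lemma \ref{favor}(3). The function associated with $j$ and $u$, and the
set $Y=\{n:u\cat n\in T\}$, are as required.
\end{proof}

\begin{lem}\label{limit}
Consider an $\bbL$-iteration, and stages $\delta_0<\delta_1<\cdots$ with supremum
$\delta$. Let $E\in M$ be countable, and let $z\su E$ belong to $M_\delta$. There are
$z_n\in M_{\delta_n}$, with $z\su z_n\su E$, such that whenever
$z\su t\in\bigcup_{\gamma<\delta}M_\gamma$, we have $z_n\su t$ for some $n$.
\end{lem}

\begin{proof}
Fix a $\bbP_\delta$-name $\dot z$ for $z$, and let
$$z_n=\{e\in E:\exists q\in\bbP_\delta\ (q\res\delta_n\in G_{\delta_n}
\text{ and }q\Vdash e\in\dot z)\}.$$
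Given $t$, take $n$ so large that $t$ has a $\bbP_{\delta_n}$-name $\dot t$ and some
$p\in G_\delta$ with support contained in $\delta_n$ forces $\dot z\su\dot t$. Assume
that $e\in z_n\sm t$, and let $q$ witness that $e\in z_n$. Some $r\in G_{\delta_n}$
extends $p\res\delta_n$ and $q\res\delta_n$ and forces $e\notin\dot t$. Then
$r\cat q\res[\delta_n,\delta)$ extends $p$ and forces $e\in\dot z\sm\dot t$, which is
impossible.
\end{proof}

Unboundedness reflects to an intermediate model, with no assumption on cardinal
arithmetic.

\begin{lem}\label{reflect}
Consider an $\bbL$-iteration of length $\lambda$, where $\cf(\lambda)>\w_1$. For each
unbounded $Y\su\roth$ in $M_\lambda$, there are $\delta<\lambda$ and
$t_i\in Y\cap M_\delta$, $i<\w_1$, such that:
\begin{enumerate}
\item $t_i\not\as t_j$ whenever $i<j$.
\item Each $z\in\roth\cap M_\delta$ is almost contained in only countably many $t_i$.
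\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha<\lambda$, the family $\roth\cap M_\alpha$ is bounded. By Lemma \ref{omit},
there is a partition such that each member of this family meets almost all of its
intervals. Some $t\in Y$ omits infinitely many of these intervals, and so no infinite
set from $M_\alpha$ is almost contained in $t$.

We can thus choose an increasing sequence $\alpha_i<\lambda$, $i<\w_1$, and sets
$t_i\in Y\cap M_{\alpha_{i+1}}$, such that no infinite set from $M_{\alpha_i}$ is
almost contained in $t_i$. Let $\delta=\sup_i\alpha_i$. Then (1) is clear, and (2)
holds because each real of $M_\delta$ is in some $M_{\alpha_i}$.
\end{proof}

Theorem \ref{main} will follow from two propositions. The first excludes sets with an
unbounded Borel image, and the second excludes large sets without one.

\begin{prop}\label{nopseudo}
After a finite support iteration of Hechler forcing of length $\lambda$, where
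$\cf(\lambda)>\w_1$, every unbounded $Y\su\roth$ has a subset of cardinality $\aleph_1$
with no pseudointersection. Hence there are no unbounded pseudotowers.
\end{prop}

\begin{proof}
Take $\delta$ and $t_i$ as in Lemma \ref{reflect}. We show, by induction on
$\beta\in[\delta,\lambda]$, that each $z\in\roth\cap M_\beta$ is almost contained in
only countably many $t_i$. (In the language of \cite{BD}, the sequence remains
eventually narrow.) The case $\beta=\delta$ is given, and limits of uncountable
cofinality are immediate. In the remaining cases it suffices to find countably many
infinite sets, from earlier models, such that each $t_i$ with $z\as t_i$ almost
contains one of them.

For a successor $\beta$, take the ranges of the functions in Lemma \ref{step}. For the
cofinite filter, these functions are finite-to-one and have infinite domains. Their
ranges are therefore infinite, and differ from the images of cofinite sets by finite
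sets. If $\cf(\beta)=\w$, take the sets $z_n$ of Lemma \ref{limit}, and note that
$z\as t_i$ means that $z\su t_i\cup m$ for some $m$.

Finally, $\fb=\cf(\lambda)>\aleph_1$, so any $\aleph_1$ members of a pseudotower have a
pseudointersection.
\end{proof}

The next proof adapts Miller's argument that $\lambda'$-sets have cardinality at most
$\aleph_1$ in the standard model for MA($\sigma$-centered)
\cite[Theorem 1.1]{lambda}. The Borel maps are of the kind used in
\cite[Theorem 3.2]{MT}.

\begin{prop}\label{image}
Let $\kappa$ be as in Theorem \ref{main}. After any $\bbL$-iteration of length
$\kappa$, every set of reals of cardinality $\kappa$ has an unbounded Borel image in
$\NN$.
\end{prop}

\begin{proof}
For a tree $t\su2^{<\w}$, let $[t]$ be the set of its infinite branches.

\begin{lem}\label{closed}
Let $\delta\le\beta\le\kappa$ and $x\in2^\w\cap M_\beta$. There is a countable
$D\su2^\w\cap M_\delta$ which meets $[t]$ for every tree $t\in M_\delta$ with
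$x\in[t]$.
\end{lem}

\begin{proof}
We use induction on $\beta$. The case $\beta=\delta$ and limits of uncountable
cofinality are clear. Otherwise, it suffices to find countably many points from earlier
models such that each $[t]$ as above contains one of them.

Let $\beta=\alpha+1$, and work in $M_\alpha$ with a name $\dot x$ for $x$. Fix
$s\in\w^{<\w}$, and consider the trees $t$ such that some condition with stem $s$
forces $\dot x\in[t]$. Finitely many such conditions have a common extension, so
finitely many such trees have an infinite intersection. By compactness, all of these
trees have a common branch $x_s$. The points $x_s$ are as required.

If $\cf(\beta)=\w$, apply Lemma \ref{limit} to $z=\{x\res k:k\in\w\}\su2^{<\w}$. Each
$z_n$ is infinite, so its closure under initial segments has a branch $x_n$ in the
model containing $z_n$. If $t$ is a tree containing $z_n$, then $x_n\in[t]$.
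\end{proof}

Let $X$ be a set of reals whose Borel images in $\NN$ are all bounded. Applying a Borel
isomorphism, we may assume that $X\su2^\w$. For a sequence
$u=\langle u_n:n\in\w\rangle$ in $2^\w$, define a Borel map $\Psi_u\colon2^\w\to\NN$ by
$$\Psi_u(x)(n)=\min\{k:x\res k\neq u_n\res k\},$$
with value $0$ when $x=u_n$. Each $M_\alpha$, $\alpha<\kappa$, has fewer than $\kappa$
reals, and $\kappa>\aleph_1$ is regular. Hence there is an increasing sequence
$\alpha_i<\kappa$, $i<\w_1$, such that $\Psi_u[X]$ has a bound in $M_{\alpha_{i+1}}$
for each $u\in M_{\alpha_i}$. Let $\delta=\sup_i\alpha_i$. Then $\Psi_u[X]$ has a bound
in $M_\delta$ for each $u\in M_\delta$.

We show that $X\su M_\delta$, so that $|X|<\kappa$. Assume that $x\in X\sm M_\delta$.
Take $D$ as in Lemma \ref{closed}, and $u\in M_\delta$ with $D\su\{u_n:n\in\w\}$. By a
finite modification of a bound for $\Psi_u[X]$, we obtain $g\in M_\delta$ with
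$\Psi_u(x)(n)\le g(n)$ for all $n$. Since $x$ differs from every $u_n$, it belongs to
the closed set
$$\{y\in2^\w:y\res g(n)\neq u_n\res g(n)\text{ for all }n\}.$$
This set has the form $[t]$ for a tree $t\in M_\delta$, and it is disjoint from $D$.
This contradicts the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the ground model $\kappa>\aleph_1$ and $\kappa^{\aleph_0}=\kappa$, so
$\fb=\fc=\kappa$ in the extension. Let $X$ be a set of reals such that $C(X)$ is
$\alpha_2$. By Propositions \ref{nopseudo} and \ref{converse}, $C(X)$ is $\alpha_1$. By
Theorem \ref{known}(2), all Borel images of $X$ in $\NN$ are bounded. By
Proposition \ref{image}, $|X|<\kappa$. The last assertion follows from
Theorem \ref{known}(1).
\end{proof}

\begin{rem}\label{sharp}
For this forcing, the arithmetic hypothesis is necessary. Assume that $\kappa$ is
regular and $\mu^{\aleph_0}\ge\kappa$ for some infinite $\mu<\kappa$. Then
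$X=2^\w\cap M_\mu$ has cardinality at least $\kappa=\fb$. A Borel map from $X$ to $\NN$
extends to one on $2^\w$, which is coded in some $M_\alpha$ with
$\mu\le\alpha<\kappa$. The image of $X$ is then bounded by $\ell_\alpha$. Thus $X$ is a
nontrivial $\sgg$ set.
\end{rem}

\section{Pseudotowers and additivity}

Miller and Tsaban left open whether Zdomskyy's hypothesis is really weaker than the
existence of an unbounded tower \cite[Remark 2.6]{MT}. They also considered the
additivity $\fb_0$ of $\sgg$, the least number of $\sgg$ sets of reals whose union
fails $\sgg$. Scheepers \cite{wqn} proved that $\fh\le\fb_0\le\fb$, and whether
$\fb_0=\fb$ is a theorem of ZFC is recorded as open in \cite[Section 2]{MT}. A single
model answers both questions.

\begin{thm}\label{second}
For each regular $\kappa>\aleph_1$, there is a ccc extension in which
$\fb=\fd=\kappa$ and the following hold.
\begin{enumerate}
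\item There is an unbounded pseudotower.
\item There is no unbounded tower.
\item There are $\sgg$ sets $X_\xi\su2^\w$, $\xi<\w_1$, such that
$C(\bigcup_\xi X_\xi)$ is not $\alpha_2$. In particular, $\fb_0=\aleph_1<\fb$.
\end{enumerate}
\end{thm}

\begin{proof}
In the ground model, split $\kappa$ into disjoint cofinal sets $S_\xi$, $\xi<\w_1$. We
define an $\bbL$-iteration of length $\kappa$. Write
$$x_\alpha=\ran\ell_\alpha,\qquad y_\alpha=\{n:\ell_\alpha(n)\text{ is even}\},\qquad
y_F=\bigcap_{\alpha\in F}y_\alpha$$
for finite $F\su\kappa$, where $y_\emptyset=\w$. For $\alpha\in S_\xi$, let
$\cF_\alpha$ be generated in $M_\alpha$ by the cofinite sets and the sets $y_\beta$,
$\beta\in S_\xi\cap\alpha$.

By induction, $\cF_\alpha$ is a proper filter and $y_\alpha$ is a Cohen real over
$M_\alpha$. Indeed, if this holds below $\alpha$, then for each finite $F\su\alpha$ the
set $y_F$ contains infinitely many even numbers and infinitely many odd numbers. So
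$\cF_\alpha$ is proper, and the stem of any condition in $\bbL(\cF_\alpha)$ can be
extended according to any finite pattern of parities. It follows that $y_\alpha$ is
Cohen over $M_\alpha$.

In $M_\kappa$ we have $\fb=\fd=\kappa$. A Cohen real omits infinitely many intervals of
each partition from its ground model, so $\{y_\alpha:\alpha\in S_\xi\}$ is unbounded.
For $\alpha\in S_\xi$, the set $x_\alpha$ is a pseudointersection of
$\{y_\beta:\beta\in S_\xi\cap\alpha\}$. This proves (1). Moreover, by
Proposition \ref{constr}, each of the sets
$$X_\xi=\{x_\alpha:\alpha\in S_\xi\}\cup\Fin$$
satisfies $\sgg$.

For (2) and (3), we show that the sets $y_\alpha$ keep part of their genericity even
with respect to reals added later. Call $\cA\su\Fin$ \emph{spread} if the cardinalities
of its members are bounded, and for each $m$ it has a member disjoint from $m$. Say
that $C\su\kappa$ \emph{guards} $\cA$ if $\{a\in\cA:a\su y_F\}$ is spread for every
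finite $F\su\kappa\sm C$. If $C$ guards $\cA$, then so does every superset of $C$.

\begin{lem}\label{guard}
In $M_\kappa$, every spread family is guarded by a countable set.
\end{lem}

\begin{proof}
If $\cB\in M_\beta$ is spread, then so is $\{a\in\cB:a\su y_\beta\}$, because $y_\beta$
is Cohen over $M_\beta$. Therefore, to see that $C$ guards a family $\cA\in M_\delta$,
it is enough to consider sets $F\su\delta\sm C$. Any further elements of $F$ can be
added one at a time, in increasing order.

We prove the lemma for $\cA\in M_\delta$ by induction on $\delta\le\kappa$. Fix $k$
with $\cA\su[\w]^{\le k}$. For $\delta=0$, the empty set guards $\cA$. If
$\cf(\delta)>\w$, then $\cA$ belongs to an earlier model.

Assume that $\cf(\delta)=\w$. Apply Lemma \ref{limit} to $\cA\su E=[\w]^{\le k}$. The
resulting families $\cA_n\supseteq\cA$ are spread, so some countable $C$ guards all of
them. Let $F\su\delta\sm C$ be finite, and let $m\in\w$. The set
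$t=\{a\in E:a\not\su y_F\sm m\}$ belongs to an earlier model and contains no $\cA_n$.
Hence it does not contain $\cA$, as required.

Now assume that $\delta=\alpha+1$, where $\alpha\in S_\xi$. We may assume that
$\emptyset\notin\cA$. In $M_{\alpha+1}$, choose functions $e_j\colon k\to\w\sm j$,
$j\in\w$, with $\ran e_j\in\cA$. In $M_\alpha$, fix $\bbL(\cF_\alpha)$-names $\dot e_j$
for them, each forced to be a function from $k$ to $\w\sm j$. For a node $u$, let
$\Sigma_j(u)$ be the set of partial functions $\sigma$ from $k$ to $\w$ such that $u$
favors $\sigma\su\dot e_j$. This set contains the empty function, and each of its
members extends to a maximal member. We define two kinds of spread families in
$M_\alpha$.

First, choose a maximal $\sigma_{s,j}\in\Sigma_j(s)$ for each node $s$ and each $j$.
The range of $\sigma_{s,j}$ is disjoint from $j$. Hence, for all $s$ and $m$, the
following family is spread:
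$$\cB(s,m)=\{\ran\sigma_{s,j}:j\ge m\}.$$

Second, for $j\in\w$ and a partial function $\sigma$ from $k$ to $\w$, let
$D_{j,\sigma}$ be the set of nodes $u$ such that $\Sigma_j(u)$ contains a proper
extension of $\sigma$. Call $(j,\sigma,u)$ \emph{critical} if $u\notin D_{j,\sigma}$
and the set $P=\{n:u\cat n\in D_{j,\sigma}\}$ is positive. Given a critical triple,
choose for each $n\in P$ a maximal $\tau_n\in\Sigma_j(u\cat n)$ properly extending
$\sigma$, and let
$$b_n=\{n\}\cup\ran(\tau_n\sm\sigma).$$
For $i\in k\sm\dom\sigma$ and $v\in\w$, the set $\{n\in P:(i,v)\in\tau_n\}$ is not
positive. Otherwise, $\sigma\cup\{(i,v)\}$ would be in $\Sigma_j(u)$, by
Lemma \ref{favor}(2). It follows that $\{n\in P:b_n\cap m\neq\emptyset\}$ is not
positive for any $m$. For finite $H\su S_\xi\cap\alpha$, the set $P\cap y_H$ is
positive. As $|b_n|\le k+1$, the following family is spread:
$$\cB(j,\sigma,u,H)=\{b_n:n\in P\cap y_H\}.$$

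Use the induction hypothesis and close off in $\w$ steps, to obtain a countable set $C$
with $\alpha\in C$ which guards all families $\cB(s,m)$, and all families
$\cB(j,\sigma,u,H)$ with $H\su C$. We show that $C$ guards $\cA$. Let $F\su\alpha\sm C$
be finite, $m\in\w$, and $T\in\bbL(\cF_\alpha)$. By genericity, it suffices to find
$j\ge m$ and an extension of $T$ forcing $\ran\dot e_j\su y_F$.

Let $s$ be the stem of $T$. Since $C$ guards $\cB(s,m)$, there is $j\ge m$ with
$\ran\sigma_{s,j}\su y_F$. Consider the pairs $(w,\sigma)$ such that
$$s\su w\in T,\qquad \sigma\text{ is maximal in }\Sigma_j(w),\qquad \ran\sigma\su y_F.$$
One such pair is $(s,\sigma_{s,j})$. Choose a pair with $|\sigma|$ as large as
possible. If $\dom\sigma=k$, then $T_w$ has an extension forcing $\dot e_j=\sigma$, and
we are done.

Suppose that $\dom\sigma\neq k$. By maximality, $w\notin D_{j,\sigma}$. Every condition
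with stem $w$ has an extension which forces $\sigma\su\dot e_j$ and decides $\dot e_j$,
and the stem of that extension is in $D_{j,\sigma}$. By Lemma \ref{favor}(3), there is
$u\in T$ extending $w$ such that $(j,\sigma,u)$ is critical. Let $P$, $\tau_n$ and
$b_n$ be the objects associated with this triple. Take a finite
$H\su S_\xi\cap\alpha$ and $r\in\w$ with
$$y_H\sm r\su\{n:u\cat n\in T\}.$$
Since $C$ guards $\cB(j,\sigma,u,H\cap C)$, there is $n\in P\cap y_{H\cap C}$ such that
$$b_n\su y_{F\cup(H\sm C)}\sm r.$$
As $n\in b_n$, we have $n\in y_H\sm r$, and so $u\cat n\in T$. Also,
$\ran\tau_n\su\ran\sigma\cup b_n\su y_F$. Thus $(u\cat n,\tau_n)$ is one of the pairs
considered, and $|\tau_n|>|\sigma|$. This contradicts the choice of $(w,\sigma)$.
\end{proof}

Applying Lemma \ref{guard} to families of singletons, we obtain:
\begin{itemize}
\item[$(*)$] For each $A\in\roth$ there is a countable $C\su\kappa$ such that
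$A\cap y_F$ is infinite for all finite $F\su\kappa\sm C$.
\end{itemize}

We prove (2). Assume that $Y$ is an unbounded tower, and take $\delta$ and $t_i$,
$i<\w_1$, as in Lemma \ref{reflect}. Since $Y$ is linearly ordered by $\as$, we have
$t_j\as t_i$ whenever $i<j$. We claim that no $M_\beta$, $\delta\le\beta\le\kappa$,
contains a pseudointersection of $\{t_i:i<\w_1\}$.

This is proved by induction. It is clear for $\beta=\delta$ and at limits of
uncountable cofinality. If $\cf(\beta)=\w$ and $z\in M_\beta$ is a pseudointersection,
then one of the sets $z_n$ of Lemma \ref{limit} is almost contained in uncountably many
$t_i$, and hence in all of them. This contradicts the induction hypothesis.

Let $\beta=\alpha+1$, and assume that $z\in M_\beta$ is a pseudointersection. Take
$\Phi$ as in Lemma \ref{step}. For each $i$, there are $\varphi_i\in\Phi$, a finite
$H_i\su\alpha$ and $r_i\in\w$ such that $y_{H_i}\in\cF_\alpha$ and
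$\varphi_i[y_{H_i}\sm r_i]\su t_i$. Find an uncountable $W\su\w_1$ such that
$\varphi_i=\varphi$ and $r_i=r$ do not depend on $i\in W$, and the sets $H_i$,
$i\in W$, form a $\Delta$-system with root $R$. The set $\varphi[y_R\sm r]$ belongs to
$M_\alpha$. It is infinite, because $\dom\varphi\cap(y_R\sm r)$ is positive and no
fiber of $\varphi$ is. By the induction hypothesis, $\varphi[y_R\sm r]\not\as t_j$ for
some $j$. Choose an infinite $A\su\dom\varphi\cap(y_R\sm r)$ on which $\varphi$ is
injective, with $\varphi[A]\cap t_j=\emptyset$. Take $C$ as in $(*)$, and $i\in W$ with
$i>j$ and $(H_i\sm R)\cap C=\emptyset$. Then $\varphi[A\cap y_{H_i\sm R}]$ is an
infinite subset of $t_i\sm t_j$. This is impossible, and the claim is proved.

By the claim, no member of $Y$ is almost contained in all $t_i$. So every member of $Y$
almost contains some $t_i$. Since $\aleph_1<\fb$, there is a partition such that each
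$t_i$ meets almost all of its intervals. The same is then true of each member of $Y$,
contradicting Lemma \ref{omit}.

We prove (3). Let $X=\bigcup_{\xi<\w_1}X_\xi$, and define an array on $X$ by
$$f^n_m(x)=
\begin{cases}
1&\text{if }m\in x\text{ and }|x\cap m|\le n,\\
0&\text{otherwise.}
\end{cases}$$
Assume that $C(X)$ is $\alpha_2$. Lemma \ref{array}, applied to the partition into
singletons, gives $m_0<m_1<\cdots$ such that $\lim_nf^n_{m_n}=0$ on $X$. Take $C$ as in
$(*)$ for $A=\{m_n:n\in\w\}$. Choose $\xi$ with $S_\xi\cap C=\emptyset$, and
$\alpha\in S_\xi$ with $A\in M_\alpha$. Then $A$ is positive with respect to
$\cF_\alpha$.

Given $T\in\bbL(\cF_\alpha)$ with stem $s$, there are arbitrarily large $n\ge|s|$ with
$s\cat m_n\in T$. For such $n$, shrink $T_{s\cat m_n}$ so that all entries after its
stem are larger than $m_n$. The resulting condition forces that $m_n\in x_\alpha$ and
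$|x_\alpha\cap m_n|\le|s|\le n$. By genericity, $f^n_{m_n}(x_\alpha)=1$ for infinitely
many $n$. As $x_\alpha\in X$, this is a contradiction.

By Theorem \ref{known}(1), $X$ does not satisfy $\sgg$. Since $\fb_0\ge\fh$, we
conclude that $\fb_0=\aleph_1$.
\end{proof}

If $\kappa$ is as in Theorem \ref{main}, then Proposition \ref{image} also applies to
this model. There are then nontrivial $\sgg$ sets, although neither of the two sources
used in \cite{MT} is available: there are no unbounded towers, and no sets of
cardinality $\fb$ satisfying $\sgg$ for Borel covers.

\section{Applications to function spaces}

The \emph{Scheepers Conjecture}, stated in terms of function spaces, asserts that a set
of reals $X$ satisfies $\sgg$ whenever $C(X)$ is $\alpha_2$. It holds in Laver's model,
where every $\alpha_2$ space is $\alpha_1$ \cite{Dow}. Peng \cite{Peng} proved that it
fails under the Continuum Hypothesis. By Theorems \ref{known} and \ref{char}, it holds
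whenever there is no unbounded pseudotower. Since Proposition \ref{nopseudo} involves
no cardinal arithmetic, we obtain the following.

\begin{cor}\label{spectrum}
Assume GCH. Let $\kappa>\aleph_1$ be regular, and let $\theta\ge\kappa$ be a cardinal
of uncountable cofinality. There is a ccc extension in which $\fb=\fd=\kappa$,
$\fc=\theta$, and every $\alpha_2$ space of the form $C(X)$ is $\alpha_1$. The
Scheepers Conjecture holds in this extension.
\end{cor}

\begin{proof}
Iterate Hechler forcing along the ordinal $\theta+\kappa$, and apply
Propositions \ref{nopseudo} and \ref{converse}.
\end{proof}

No other values of these cardinals are possible. If $\fb=\aleph_1$ or $\fb<\fd$, then
there is an unbounded tower of length $\fb$ \cite[Section 2]{MT}, and so some $C(X)$ is
$\alpha_2$ and not $\alpha_1$.

Theorems \ref{known} and \ref{main} give the following counterpart, for large
continuum, of \cite[Corollary 4.4]{MT}.

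\begin{cor}
In the models of Theorem \ref{main}, these properties of a set of reals $X$ coincide:
\begin{enumerate}
\item $|X|<\fb$;
\item $X$ satisfies $\sgg$;
\item $X$ satisfies $\sgg$ for Borel covers;
\item $C(X)$ is $\alpha_1$;
\item $C(X)$ is $\alpha_2$.\qed
\end{enumerate}
\end{cor}

Although the Scheepers Conjecture is independent of ZFC, the two properties in it
always have nontrivial examples simultaneously.

\begin{cor}
There is a nontrivial $\sgg$ set if, and only if, there is a set of reals $X$ such that
$|X|\ge\fb$ and $C(X)$ is $\alpha_2$.
\end{cor}

\begin{proof}
One direction is Theorem \ref{known}(1). For the other, let $X$ be as stated. If $C(X)$
is $\alpha_1$, then $X$ itself satisfies $\sgg$. If not, apply Theorem \ref{char}.
\end{proof}

The absence of nontrivial $\sgg$ sets implies that $\aleph_1<\fb=\fd$.
Theorem \ref{main} realizes all such configurations of $\fb$, $\fd$ and $\fc$ apart
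from those in the following problem, which we leave open (cf.\ Remark \ref{sharp}).

\begin{prob}
Is it consistent that there are no nontrivial $\sgg$ sets, and either $\fb<\fc$, or
$\fb$ is the successor of a singular cardinal of countable cofinality?
\end{prob}

\end{document}
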